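\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{MT}{Montgomery's Theorem}
\newtheorem*{MC}{Montgomery's Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[Pair correlation beyond Montgomery's range]{Pair correlation of the zeros of the Riemann zeta-function: unconditional bounds beyond Montgomery's range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montgomery evaluated his pair correlation function $F(\alpha)$ for $0\le\alpha<1$ and conjectured that $F(\alpha)\sim1$ for $\alpha\ge1$. His evaluation is now known to hold without the Riemann Hypothesis. For $1\le\alpha\le3/2$, Goldston, Gonek, \"Ozl\"uk and Snyder obtained $F(\alpha)\ge 3/2-\alpha-o(1)$ from the Generalized Riemann Hypothesis. We prove this inequality with no hypothesis. We also prove unconditionally that the integral of $F$ over $[1,11/7]$ is at least $8/49-o(1)$, where their conditional inequality gives $1/8$.
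\end{abstract}

\maketitle

\section{Introduction}

Neither the Riemann Hypothesis (RH) nor its extension to Dirichlet $L$-functions (GRH) is assumed in our proofs. Goldston, Lee, Schettler and Suriajaya \cite{GLSS} showed that the pair correlation conjecture forces almost all zeros of $\zeta(s)$ to be simple and critical. This makes it natural to ask how much of that conjecture can be proved when nothing is assumed about the real parts of the zeros. In its Fourier form the conjecture says that the function $F(\alpha)$ defined in \eqref{F} is asymptotic to $1$ for $\alpha\ge1$, while the unconditional evaluation of $F(\alpha)$ stops at $\alpha=1$. We prove two results on the far side of this point.

\begin{theorem}\label{thm1}
As $T\to\infty$ we have, uniformly for $1\le\alpha\le 3/2$,
\[ F(\alpha)\ge \frac32-\alpha-o(1). \]
\end{theorem}

\begin{theorem}\label{thm2}
For each fixed $0<\theta\le 4/7$ we have
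\[ \liminf_{T\to\infty}\int_1^{1+\theta}F(\alpha)\,d\alpha\ \ge\ \frac{\theta^2}{2}. \]
\end{theorem}

Theorem \ref{thm1} was proved under GRH by Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS}. Their bound gives $1/8$ for the integral in Theorem \ref{thm2} whenever $\theta\ge1/2$, so Theorem \ref{thm2} improves on it for every $\theta>1/2$. The first proof rests on Vaughan's identity and the large sieve. The second rests on Conrey's mollified mean value theorem \cite{Con}.

These theorems fall well short of the pair correlation conjecture. They are lower bounds only, and they do not increase the known proportion of simple or critical zeros.

\section{Montgomery's function without RH}

We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, and every sum over zeros respects multiplicity. The zeros are permuted by $\rho\mapsto1-\rho$ and by $\rho\mapsto 1-\overline\rho$, and the second map preserves $\gamma$. Put $L=\frac1{2\pi}\log T$, so that there are $TL+O(T)$ zeros with $0<\gamma\le T$. Following Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST}, let
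\begin{equation}\label{F}
F(\alpha):=\frac1{TL}\sum_{\substack{\rho,\rho'\\0<\gamma,\gamma'\le T}}T^{\alpha(\rho-\rho')}\frac{4}{4-(\rho-\rho')^2}.
\end{equation}
On RH this is the function introduced by Montgomery \cite{Mon}. Set
\[ S(u):=\sum_{0<\gamma\le T}e^{(\rho-1/2)u},\qquad u\in\mathbb R. \]
The symmetry $\rho\mapsto1-\overline\rho$ gives $\overline{S(u)}=S(-u)$. Since $\int_{\mathbb R} e^{-2|v|+zv}\,dv=4/(4-z^2)$ for $|\operatorname{Re}z|<2$, we obtain
\begin{equation}\label{meansquare}
TL\,F(\alpha)=\int_{\mathbb R}|S(u)|^2e^{-2|u-\alpha\log T|}\,du .
\end{equation}
In particular $F(\alpha)\ge0$. We need only the following part of Montgomery's theorem, which is proved without RH in \cite[Theorem 1]{BGST}.

\begin{MT}
As $T\to\infty$, $F(\alpha)=\alpha+o(1)$ uniformly for $1/2\le\alpha\le1$.
\end{MT}

\begin{MC}
As $T\to\infty$, $F(\alpha)=1+o(1)$ uniformly on bounded subsets of $[1,\infty)$.
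\end{MC}

The unconditional evaluation of $F$ on $[0,1]$ is the arithmetic input to the theorem of Alp\"oge and Furman \cite{AF} that more than $67.25\%$ of the zeros are simple and critical. See Lamzouri \cite{Lam} for another proof and Knausg{\aa}rd \cite{Kna} for a refinement. Beyond $\alpha=1$ there is the pointwise bound of \cite{GGOS} under GRH, and there are bounds for integrals of $F$ under RH, for which we refer to \cite{CCCM}.

\begin{remark}
Any argument that uses GRH only through RH and the inequality of \cite{GGOS} now requires only RH. Several such arguments appear in \cite{CGdL}.
\end{remark}

To bound \eqref{meansquare} from below we integrate $S(u)$ against a test function and apply the Cauchy--Schwarz inequality. The integral is computed by the classical explicit formula: if $f\in C_c^\infty((1,\infty))$ and $\widetilde f(s)=\int_0^\infty f(y)y^{s-1}\,dy$, then
\begin{equation}\label{explicit}
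\sum_\rho\widetilde f(\rho)=-\sum_k\Lambda(k)f(k)+\int_1^\infty f(y)\Big(1-\frac1{y^3-y}\Big)\,dy .
\end{equation}
This is the formula for $\psi(y)$ in \cite[Chapter 17]{Dav} integrated against $-f'(y)$.

We write $e(y)=e^{2\pi iy}$, and call a quantity \emph{negligible} if it is $O_J(T^{-J})$ for every $J$. Implied constants may depend on fixed parameters and fixed smooth weights.

\section{Primes and Farey fractions}

Our first test function is a piece of the Ramanujan expansion of $\Lambda(k)$. This is the Fourier form of the approximation of the primes by short divisor sums that underlies \cite{GGOS}.

Fix $0<\varepsilon<1/10$ and non-negative functions $V\in C_c^\infty((0,\infty))$ and $W\in C_c^\infty((0,1))$, neither identically zero. Let
\begin{equation}\label{range}
T\le x\le T^{3/2-3\varepsilon},\qquad H:=x/T,\qquad \Delta:=\log\big(T^{3/2-2\varepsilon}/x\big),
\end{equation}
so that $\Delta\ge\varepsilon\log T$. Let $\mathcal R$ be the set of positive fractions $r=n/q$ in lowest terms with $q$ squarefree and
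\[ HT^\varepsilon<q\le T^{1/2-\varepsilon}. \]
For $r\in\mathcal R$ put $c(r)=\mu(q)/\varphi(q)$, and define
\begin{equation}\label{f}
f(y):=\sum_{r\in\mathcal R}c(r)A_r(y)e(-ry),\qquad A_r(y):=V\Big(\frac yx\Big)W\Big(\frac{2\pi ry}T\Big).
\end{equation}
The sum is finite, since $A_r$ vanishes unless $r\asymp1/H$. Finally let $m(v)=\max(v,1/v)$.

\begin{prop}\label{prop1}
Uniformly in the range \eqref{range} we have
\begin{equation}\label{norm}
\int_0^\infty|f(y)|^2m(y/x)^2\,dy=\frac{T\Delta}{2\pi}\int_0^\infty V(v)^2m(v)^2\frac{dv}v\int_0^1W(v)^2\,dv+O(T)
\end{equation}
and
\begin{equation}\label{corr}
\sum_k\Lambda(k)f(k)=\frac{T\Delta}{2\pi}\int_0^\infty V(v)\frac{dv}v\int_0^1W(v)\,dv+O(T).
\end{equation}
\end{prop}

The proof is postponed to Section \ref{secprop}.

\begin{remark}
Written in terms of primes in arithmetic progressions, \eqref{corr} appears to need a saving of a factor $H$, which may be a power of $T$. In the form \eqref{f} that factor is already present, because the numerators $n$ are $O(q/H)$. For characters of small conductor a logarithmic saving is therefore enough. The passage from additive to multiplicative characters, followed by the large sieve, is modelled on the treatment of discrete moments of $\zeta'(\rho)$ by Conrey, Ghosh and Gonek \cite{CGG} and by Bui and Heath-Brown \cite{BHB}.
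\end{remark}

\section{The mollified second moment}

Our second test function comes from the Dirichlet polynomial
\[ M(s):=\sum_{d\le R}\frac{\mu(d)}{d^s}\frac{\log(R/d)}{\log R}. \]
For $\operatorname{Re}s>1$ we have $\zeta(s)M(s)=\sum_n a_nn^{-s}$, where
\[ a_n=\frac{\Lambda_R(n)}{\log R},\qquad \Lambda_R(n):=\sum_{\substack{d\mid n\\ d\le R}}\mu(d)\log\frac Rd . \]
We quote two unconditional results.

\begin{prop}[Conrey \cite{Con}]\label{prop2}
Let $R=T^\vartheta$ with $0<\vartheta<4/7$ fixed. Then, as $T\to\infty$,
\[ \int_0^T|\zeta(\tfrac12+it)M(\tfrac12+it)|^2\,dt=\Big(1+\frac1\vartheta+o(1)\Big)T . \]
\end{prop}

\begin{prop}[Graham \cite{Gra}]\label{prop3}
For $1\le R\le N$ we have
\[ \sum_{n\le N}\Lambda_R(n)^2=N\log R+O(N). \]
\end{prop}

Note that $a_1=1$, that $\Lambda_R(n)=\Lambda(n)$ for $1<n\le R$, and that $\Lambda_R(p^j)=\min(\log p,\log R)$. Let $R=T^\vartheta$ and $Y=T^{1-\varepsilon}$, where $0<\vartheta<1-\varepsilon$. Mertens' estimates, Proposition \ref{prop3} and partial summation give
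\begin{equation}\label{a2}
\sum_{n\le Y}\frac{a_n^2}n=1+\frac12+\frac{\log(Y/R)}{\log R}+o(1)=\frac12+\frac{1-\varepsilon}\vartheta+o(1)
\end{equation}
and
\begin{equation}\label{aLambda}
\sum_{n\le Y}\frac{a_n\Lambda(n)}n=\frac12\log R+\log\frac YR+O(1)=\Big(1-\varepsilon-\frac\vartheta2\Big)\log T+O(1).
\end{equation}

\begin{remark}
Radziwi{\l}{\l} \cite{Rad} used the vanishing of $\zeta M$ at the zeros to bound mollified moments from below, and under RH he expressed such a bound in terms of an integral of $F$. The proof of Theorem \ref{thm2} runs his idea in the opposite direction. It evaluates the terms $n\le Y$ exactly and applies the Cauchy--Schwarz inequality only to the rest.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x=T^\alpha$ with $1\le\alpha\le3/2-3\varepsilon$, and apply \eqref{explicit} to the function \eqref{f}. We have
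\[ \widetilde f(\rho)=\sum_{r\in\mathcal R}c(r)\int_0^\infty A_r(y)y^{\beta-1}e^{i(\gamma\log y-2\pi ry)}\,dy . \]
Choose $\delta>0$ so that $W$ is supported in $[\delta,1-\delta]$. On the support of $A_r$ we have $y\asymp x$ and $\delta T\le2\pi ry\le(1-\delta)T$, and also $A_r^{(j)}(y)\ll_jx^{-j}$.

Suppose that $\gamma\notin(0,T]$. The derivative $(\gamma-2\pi ry)/y$ of the phase then has size $\gg(T+|\gamma|)/x$, and its $j$th derivative is $\ll_j|\gamma|x^{-j}$ for $j\ge2$. Repeated integration by parts gives $\widetilde f(\rho)\ll_J(T+|\gamma|)^{-J}$, uniformly for $0<\beta<1$. So these zeros make a negligible contribution. The integral on the right of \eqref{explicit} is negligible for the same reason. Hence
\[ \int_0^\infty f(y)S(\log y)\frac{dy}{\sqrt y}=\sum_{0<\gamma\le T}\widetilde f(\rho)=-\sum_k\Lambda(k)f(k)+O(1). \]
By \eqref{meansquare}, $TL\,F(\alpha)=\int_0^\infty|S(\log y)|^2m(y/x)^{-2}\,dy/y$. The Cauchy--Schwarz inequality therefore gives
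\[ \Big|\sum_k\Lambda(k)f(k)+O(1)\Big|^2\le TL\,F(\alpha)\int_0^\infty|f(y)|^2m(y/x)^2\,dy . \]
Inserting Proposition \ref{prop1} and recalling that $\Delta\ge\varepsilon\log T$, we find that
\[ F(\alpha)\ge\Big(\frac32-2\varepsilon-\alpha\Big)C(V,W)+O\Big(\frac1{\log T}\Big), \]
where
\[ C(V,W):=\frac{\big(\int_0^\infty V(v)\,dv/v\big)^2}{\int_0^\infty V(v)^2m(v)^2\,dv/v}\cdot\frac{\big(\int_0^1W\big)^2}{\int_0^1W^2}. \]
Since $\int_0^\infty m(v)^{-2}\,dv/v=1$, we can make $C(V,W)\ge1-\varepsilon$ by letting $V$ approximate $m^{-2}$ and $W$ approximate $1$ from below. Thus $F(\alpha)\ge3/2-\alpha-3\varepsilon$ for all large $T$, uniformly for $1\le\alpha\le3/2-3\varepsilon$. For $3/2-3\varepsilon<\alpha\le3/2$ the same inequality follows from $F(\alpha)\ge0$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
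Fix $0<\vartheta<\theta$ and $0<\varepsilon<1/10$ with $\vartheta+2\varepsilon<\theta$, and put
\[ R=T^\vartheta,\qquad Y=T^{1-\varepsilon},\qquad Z=RT^{1+\varepsilon}. \]
Let $\omega$ be a smooth even function supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Define
\[ A(s):=\sum_{n\le Y}\frac{a_n}{n^s},\qquad B(s):=\sum_{n>Y}\frac{a_n\omega(n/Z)}{n^s}. \]
For $s=\sigma+it$ with $0\le\sigma\le1$ and $\sqrt T\le t\le T$, we claim that
\begin{equation}\label{AB}
\zeta(s)M(s)=A(s)+B(s)+O_J(T^{-J}).
\end{equation}
To see this, let $T^{1+\varepsilon}\le P\le T^2$. Mellin inversion gives
\[ \sum_k\frac{\omega(k/P)}{k^s}=\frac1{2\pi i}\int_{(2)}\zeta(s+z)\widetilde\omega(z)P^z\,dz . \]
Here $\widetilde\omega$ decays rapidly on vertical lines, and its only pole is at $0$, with residue $1$. Move the contour to $\operatorname{Re}z=-j$ with $j$ large. The pole at $z=0$ gives $\zeta(s)$, the pole at $z=1-s$ is negligible, and the new integral is $O_j(T^{1/2-\varepsilon j})$ by the functional equation. Taking $P=Z/d$ and summing against the terms of $M(s)$ proves \eqref{AB}.

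Next we construct a weight on the zeros. Let $W$ be smooth, not identically zero, and supported in $[\delta,1-\delta]$ for some $\delta>0$, with $0\le W\le1$. Set
\[ \kappa(u):=\frac{\omega(u)}{2\pi}\int_{\mathbb R} W(t/T)e^{itu}\,dt,\qquad K(s):=\int_{\mathbb R}\kappa(u)e^{-(s-1/2)u}\,du . \]
Then $\kappa(0)=\frac T{2\pi}\int W$ and $\kappa(u)\ll_JT(1+T|u|)^{-J}$. For $0\le\sigma\le1$, the function $t\mapsto K(\sigma+it)$ is the convolution of $W(t/T)$ with a function that has integral $1$, is independent of $T$, and decays rapidly, uniformly in $\sigma$. Hence
\begin{equation}\label{K}
K(\sigma+it)=W(t/T)+O(1/T),\qquad K(\sigma+it)\ll_J(T+|t|)^{-J}\quad\text{if }t\notin[\sqrt T,T].
\end{equation}
Removing the factor $\omega(u)$ changes $\kappa$ negligibly in $L^1$, so $K(\frac12+it)-W(t/T)$ is negligible. Since $\zeta(\rho)=0$, it follows from \eqref{AB} and \eqref{K} that
\begin{equation}\label{vanish}
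\sum_{0<\gamma\le T}K(\rho)B(\rho)=-\sum_\rho K(\rho)A(\rho)+O(1).
\end{equation}

We evaluate the right side. By \eqref{K} and the Riemann--von Mangoldt formula, the term $n=1$ of $A$ contributes $\sum_\rho K(\rho)=TL\int W+O(T)$. For $2\le n\le Y$ apply \eqref{explicit} to
\[ f_n(y)=(ny)^{-1/2}\kappa\big(\log(y/n)\big). \]
This function is supported in $(1,\infty)$, and $\widetilde{f_n}(1-s)=K(s)n^{-s}$. The integral in \eqref{explicit} is negligible because $W$ vanishes near $0$. The terms $k\ne n$ are negligible because $T|\log(k/n)|\ge T^\varepsilon/2$. Thus
\[ \sum_\rho K(\rho)n^{-\rho}=-\kappa(0)\frac{\Lambda(n)}n+O_J(T^{-J}), \]
and \eqref{aLambda} gives
\begin{equation}\label{KA}
\sum_\rho K(\rho)A(\rho)=\Big(\frac\vartheta2+\varepsilon\Big)TL\int_0^1W+O(T).
\end{equation}

We now turn to the left side of \eqref{vanish}. The function
\[ g(u):=\sum_{n>Y}\frac{a_n\omega(n/Z)}{\sqrt n}\,\kappa(u-\log n) \]
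is supported in $I=[\log Y-1,\log Z+1]$ and satisfies $\int g(u)e^{-(s-1/2)u}\,du=K(s)B(s)$. Therefore
\begin{equation}\label{CS}
\Big|\sum_{0<\gamma\le T}K(\rho)B(\rho)\Big|^2=\Big|\int_Ig(u)\overline{S(u)}\,du\Big|^2\le\int_I|g(u)|^2\,du\int_I|S(u)|^2\,du .
\end{equation}
By Plancherel's theorem and the properties of $K$,
\[ 2\pi\int_I|g(u)|^2\,du=\int_{\mathbb R} W(t/T)^2|B(\tfrac12+it)|^2\,dt+O(1). \]
If $n\le Y$ and $n'\ne n$, then $\int W(t/T)^2(n'/n)^{it}\,dt$ is negligible. So with this weight $A$ and $B$ are orthogonal up to a negligible error, and the mean square of $A$ is given by its diagonal terms. Using \eqref{AB}, Proposition \ref{prop2} and \eqref{a2}, we obtain
\begin{equation}\label{gnorm}
\begin{split}
2\pi\int_I|g(u)|^2\,du&=\int_{\mathbb R} W(t/T)^2|\zeta M(\tfrac12+it)|^2\,dt-T\Big(\int_0^1W^2\Big)\sum_{n\le Y}\frac{a_n^2}n+O(1)\\
&\le\big(D(W)+o(1)\big)T,
\end{split}
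\end{equation}
where
\[ D(W):=1+\frac1\vartheta-\Big(\frac12+\frac{1-\varepsilon}\vartheta\Big)\int_0^1W^2 . \]
Combining \eqref{vanish}, \eqref{KA}, \eqref{CS} and \eqref{gnorm} yields
\begin{equation}\label{Slower}
\int_I|S(u)|^2\,du\ge\bigg(\frac{\vartheta^2\big(\int_0^1W\big)^2}{4D(W)}-o(1)\bigg)TL\log T .
\end{equation}

Finally, integrate \eqref{meansquare} with respect to $\alpha$ to get
\[ TL\log T\int_{1-2\varepsilon}^{1+\theta}F(\alpha)\,d\alpha=\int_{\mathbb R}|S(u)|^2\int_{(1-2\varepsilon)\log T}^{(1+\theta)\log T}e^{-2|u-v|}\,dv\,du . \]
The inner integral is $1-o(1)$ uniformly for $u\in I$. By Montgomery's Theorem, $\int_{1-2\varepsilon}^1F(\alpha)\,d\alpha\le2\varepsilon+o(1)$. Hence \eqref{Slower} implies
\[ \liminf_{T\to\infty}\int_1^{1+\theta}F(\alpha)\,d\alpha\ge\frac{\vartheta^2\big(\int_0^1W\big)^2}{4D(W)}-2\varepsilon . \]
As $W$ increases to $1$ on $(0,1)$ we have $D(W)\to\frac12+\varepsilon/\vartheta$. Letting $\varepsilon\to0$ and then $\vartheta\to\theta$ completes the proof.
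\end{proof}

\begin{remark}
The number $4/7$ enters only through Proposition \ref{prop2}. If that formula holds for all $\vartheta<1$, the same proof gives $\liminf\int_1^2F(\alpha)\,d\alpha\ge1/2$.
\end{remark}

\section{Proof of Proposition \ref{prop1}}\label{secprop}

We begin by counting the fractions. Let $U\in C_c^\infty((0,1))$ be fixed and let $y\asymp x$. M\"obius inversion gives
\[ \sum_{(n,q)=1}U\Big(\frac{2\pi ny}{qT}\Big)=\frac{\varphi(q)T}{2\pi y}\int_0^1U+O\Big(\sum_{d\mid q}1\Big). \]
Multiply by $\mu^2(q)/\varphi(q)^2$ and sum over $HT^\varepsilon<q\le T^{1/2-\varepsilon}$. The error terms add up to $O(1/H)$. Since $\sum_{q\le Q}\mu^2(q)/\varphi(q)=\log Q+O(1)$, we obtain
\begin{equation}\label{count}
\sum_{r\in\mathcal R}c(r)^2\,U\Big(\frac{2\pi ry}T\Big)=\frac T{2\pi y}\Big(\Delta\int_0^1U+O(1)\Big).
\end{equation}
For each $q$ only numerators $n\ll q/H$ occur in \eqref{f}, and so
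\begin{equation}\label{trivial}
\sum_{r:\,A_r\ne0}|c(r)|\ll T^{1/2},\qquad \sum_{r:\,A_r\ne0}c(r)^2\ll\frac{\log T}H .
\end{equation}

\begin{proof}[Proof of \eqref{norm}]
Distinct $r,r'\in\mathcal R$ satisfy $|r-r'|\ge T^{-1+2\varepsilon}\ge T^{2\varepsilon}/x$. Let $w$ be a fixed smooth function on $(0,\infty)$ and expand $\int|f(y)|^2w(y/x)\,dy$. The terms with $r\ne r'$ are negligible by repeated integration by parts.

The weight $m(y/x)^2$ has a corner at $y=x$, so for it we argue slightly differently. The function $h(y)=A_r(y)A_{r'}(y)m(y/x)^2$ is continuous and compactly supported, and $h'$ has total variation $O(1/x)$. Two integrations by parts give
\[ \int_0^\infty h(y)e\big((r'-r)y\big)\,dy\ll\frac1{x|r-r'|^2}. \]
By the spacing of $\mathcal R$, the sum of this bound over $r'\ne r$ is $O(T^{2-4\varepsilon}/x)$. Using $2|c(r)c(r')|\le c(r)^2+c(r')^2$ and \eqref{trivial}, the terms with $r\ne r'$ contribute $O(T^{1-4\varepsilon}\log T)$ to \eqref{norm}. The terms with $r=r'$ contribute
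\[ \int_0^\infty V(y/x)^2m(y/x)^2\sum_{r\in\mathcal R}c(r)^2W\Big(\frac{2\pi ry}T\Big)^2dy, \]
and \eqref{norm} follows from \eqref{count} with $U=W^2$.
\end{proof}

For \eqref{corr} we need a mean value estimate in which the numerators $n$ take part in the bilinear decomposition. A star restricts a sum to primitive characters.

\begin{lemma}\label{lem}
Let $1\le N\le\sqrt x$, $X=xN$ and $1\le D\le X^{1/3}$. If $|b_n|\le1$, $t\in\mathbb R$ and $\eta>0$, then
\[ \sum_{D<d\le2D}\ \sumstar_{\chi\bmod d}\Big|\sum_k\Lambda(k)\chi(k)k^{it}V\Big(\frac kx\Big)\Big|\,\Big|\sum_{n\le N}b_n\chi(n)\Big|\ll_\eta(1+|t|)X^\eta\big(X+DX^{5/6}\big). \]
\end{lemma}

\begin{proof}
We have $N\le X^{1/3}$, so $P:=X^{1/3}/N\ge1$. Vaughan's identity \cite[Chapter 24]{Dav} reads
\[ \Lambda=\Lambda_{\le P}+\mu_{\le P}*\log-(\mu_{\le P}*\Lambda_{\le P})*1+\mu_{>P}*(\Lambda_{>P}*1), \]
where the subscripts restrict the support. In the last three terms write $k=k_1k_2$ according to the displayed convolution.

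Consider first the first two terms, together with the part of the third in which $k_1\le P$. Every character in the sum is non-principal. The P\'olya--Vinogradov inequality and partial summation in $k_2$ bound the contribution of these terms to the sum over $k$ by $O((1+|t|)X^\eta PD^{1/2})$. Their total contribution is
\[ \ll(1+|t|)X^\eta D^{5/2}PN=(1+|t|)X^\eta D^{5/2}X^{1/3}\le(1+|t|)X^\eta DX^{5/6}. \]

In what remains, either $P<k_1\le P^2$, or both $k_1$ and $k_2$ exceed $P$. Split $k_1$ and $k_2$ into dyadic ranges whose sizes have product $O(x)$, and separate the variables in $V(k_1k_2/x)$ by Mellin inversion. In each range one of the two variables has size $P_1$ with $P\ll P_1\ll X^{2/3}$: take $k_1$ in the first case and the smaller variable in the second.

If $P_1\ge X^{1/3}$, we place this variable in a group by itself. Otherwise we group it with $n$, noting that then $X^{1/3}\ll P_1N\le X^{2/3}$. The remaining variables form a second group. In either case we have a product of two character sums, with coefficients $O(X^{\eta/4})$ and with lengths $Y_1,Y_2$ satisfying
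\[ Y_1Y_2\ll X,\qquad Y_1,Y_2\ll X^{2/3}. \]
The large sieve \cite[Chapter 27]{Dav} states that
\[ \sum_{d\le2D}\ \sumstar_{\chi\bmod d}\Big|\sum_{j\le Y_i}u_j\chi(j)\Big|^2\ll(Y_i+D^2)\sum_{j\le Y_i}|u_j|^2 . \]
With the Cauchy--Schwarz inequality it bounds the contribution of each range by
\[ X^{\eta/2}(Y_1Y_2)^{1/2}(Y_1+D^2)^{1/2}(Y_2+D^2)^{1/2}\ll X^{\eta/2}\big(X+DX^{5/6}+D^2X^{1/2}\big). \]
Since $D^2X^{1/2}\le DX^{5/6}$ and there are $O(\log^2X)$ ranges, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{corr}]
For $(nk,q)=1$ we have
\[ e(-nk/q)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(-nk), \]
where $\tau$ is the Gauss sum. As $q$ is squarefree, $|\tau(\overline\chi)|=\sqrt d$ when $\chi$ has conductor $d$, and $\tau(\chi_0)=\mu(q)$ for the principal character.

We discard the $k$ with $(k,q)>1$, apply this identity, and replace each $\chi(k)$ by the value of the primitive character that induces it. The sum of $\Lambda(k)$ over $k\ll x$ with $(k,q)>1$ is $O(\log^2T)$. So these steps cost $O(\sqrt q\log^2T)$ for each $r$, and $O(T^{3/4}\log^2T)$ in total by \eqref{trivial}. Thus
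\begin{equation}\label{split}
\sum_k\Lambda(k)f(k)=\sum_{r\in\mathcal R}c(r)^2\sum_k\Lambda(k)A_r(k)+O(E+T),
\end{equation}
where
\[ E:=\sum_{q\le T^{1/2-\varepsilon}}\frac{\mu^2(q)}{\varphi(q)^2}\sum_{\substack{d\mid q\\d>1}}\sqrt d\ \sumstar_{\chi\bmod d}\Big|\sum_{\substack{n\ge1\\(n,q)=1}}\chi(n)\sum_k\Lambda(k)\chi(k)V\Big(\frac kx\Big)W\Big(\frac{2\pi nk}{qT}\Big)\Big| . \]

Each $A_r$ has total variation $O(1)$, so the prime number theorem gives $\sum_k\Lambda(k)A_r(k)=\int A_r+O(x/\log x)$. By \eqref{trivial} these errors contribute $O(T)$ to \eqref{split}. By \eqref{count} with $U=W$, the integrals give the right side of \eqref{corr}. It remains to show that $E\ll T$. Write $E=E_1+E_2$, where $E_1$ contains the conductors $d\le x^{1/4}$.

For $E_1$, let $\Psi(\chi)=\max_{y\le C_0x}|\sum_{k\le y}\Lambda(k)\chi(k)|$, where $V$ is supported in $(0,C_0]$. Partial summation in $k$ and the trivial bound in $n$ show that the double sum in $E$ is $O(q\Psi(\chi)/H)$. Summing over the multiples $q$ of $d$, we get
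\begin{equation}\label{E1}
E_1\ll\frac{\log^2T}H\sum_{1<d\le x^{1/4}}\frac1{\sqrt d}\ \sumstar_{\chi\bmod d}\Psi(\chi).
\end{equation}
By the Siegel--Walfisz theorem \cite[Chapter 22]{Dav}, the conductors $d\le\log^{20}x$ contribute $O(x/\log^2x)$ to the sum in \eqref{E1}. For the others we use Vaughan's mean value theorem \cite[Chapter 28]{Dav},
\[ \sum_{d\le2D}\ \sumstar_{\chi\bmod d}\Psi(\chi)\ll\big(x+x^{5/6}D+x^{1/2}D^2\big)\log^4x\qquad(1\le D\le x). \]
Summing over dyadic ranges with $\log^{20}x\le D\le x^{1/4}$, we see that they contribute $O(x\log^{-6}x+x^{23/24}\log^4x)$. Hence $E_1\ll x/H=T$.

For $E_2$, write $q=d\ell$. Fix $\ell$ and a dyadic range $D<d\le2D$ with $D\ge x^{1/4}$ and $D\ell\le T^{1/2-\varepsilon}$. Only $n\le N:=C_1D\ell/H$ occur, for a suitable constant $C_1\ge1$, and we may suppose that $N\ge1$. For large $T$ we have
\begin{equation}\label{sizes}
N\le\sqrt x,\qquad X:=xN=C_1TD\ell,\qquad D^3\le XT^{-2\varepsilon}.
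\end{equation}
Restrict $n$ to $n\le N$ and insert
\[ W\Big(\frac{2\pi nk}{qT}\Big)=\frac1{2\pi}\int_{\mathbb R}\widetilde W(-it)\Big(\frac{2\pi nk}{qT}\Big)^{it}dt, \]
where $\widetilde W$ decays rapidly. Apply Lemma \ref{lem} with $b_n=n^{it}$ for $(n,\ell)=1$ and $b_n=0$ otherwise. By \eqref{sizes}, for every $\eta>0$ this range contributes to $E_2$ at most a constant times
\[ T^\eta\frac{\sqrt D}{(D\ell)^2}\big(X+DX^{5/6}\big)\ll\frac{T^{1+\eta}}\ell\Big(D^{-1/2}+\big(D^3/X\big)^{1/6}\Big)\ll\frac{T^{1+\eta}}\ell\big(T^{-1/8}+T^{-\varepsilon/3}\big). \]
Take $\eta=\varepsilon/6$ and sum over $\ell\le T^{1/2}$ and the $O(\log T)$ values of $D$. This gives $E_2\ll T^{1-\varepsilon/6}\log^2T\ll T$, which proves \eqref{corr}.
\end{proof}

\end{document}
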